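# Eleven vectors by hand, and the 4d−4 conjecture in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vinzant proved by computer algebra that an explicit frame of eleven vectors in $\mathbb C^4$ defines injective measurements, disproving the $4d-4$ conjecture. We give an explicit eleven-vector frame whose injectivity follows from one $2\times2$ determinant. A second short argument shows that $4d-5$ vectors suffice in $\mathbb C^d$ whenever $d-1$ is not a power of two. Neither proof uses a computer.

## 1. Introduction

Vectors $\phi_1,\dots,\phi_N\in\mathbb C^d$ *define injective measurements* if
$$|\phi_k^*x|=|\phi_k^*y|\ \text{ for all }k\quad\Longrightarrow\quad xx^*=yy^*.$$
Let $\mu(d)$ be the least $N$ for which such vectors exist.

### Previous results

Bandeira, Cahill, Mixon and Nelson [2] conjectured that $\mu(d)=4d-4$ for $d\ge2$. Bodmann and Hammen [4] proved $\mu(d)\le4d-4$ by sampling polynomials on two circles. Conca, Edidin, Hering and Vinzant [5] proved that $4d-4$ generic vectors suffice, and that $\mu(d)=4d-4$ when $d-1$ is a power of two.

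Vinzant [10] disproved the conjecture with an explicit frame of eleven vectors in $\mathbb C^4$, found by random search. Her proof applies Gröbner elimination to sixteen cubic and eleven linear equations. This produces a binary form of degree 20 whose coefficients have over 100 digits. A Sturm sequence and further Gröbner computations finish the proof. The certificates are too large to print.

I know of no other proof that $\mu(4)\le11$. The earlier eleven-outcome measurement of Heinosaari, Mazzarella and Wolf [7] is not restricted to rank-one operators, so it does not give this bound. Huang and Kim [8] recently proved $\mu(4)\ge11$, and they rely on Vinzant's computation for the matching upper bound. The only other counterexample I know is M. Kim's bound $\mu(6)\le19$ [9], also proved with Gröbner bases and Sturm sequences.

### What is new

**Theorem 1.** *The eleven vectors*
$$\phi(z)=(1,z,z^2,z^3)^T,\qquad\text{where}\quad z=0,\quad z^7=1,\quad\text{or}\quad z^3=8,$$
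*form a frame that defines injective measurements on $\mathbb C^4$.*

The proof, in Section 2, is half a page long and uses no outside result.

Vinzant words her theorem for the particular matrix that her search produced, and I do not re-verify that matrix. Theorem 1 proves her result, an explicit injective frame of eleven vectors in $\mathbb C^4$, with a different frame. The change of frame is what makes the proof short.

The result also extends to every dimension not excluded by [5].

**Theorem 2.** *If $d\ge2$ and $d-1$ is not a power of two, then some $4d-5$ vectors of the form $(1,z,\dots,z^{d-1})^T$ define injective measurements on $\mathbb C^d$.*

Together with the theorem of [5] quoted above, this settles for which $d$ the conjectured value is correct.

**Corollary 3.** *For $d\ge2$, we have $\mu(d)=4d-4$ if and only if $d-1\in\{1,2,4,8,\dots\}$.*

Theorem 2 is proved in Section 3, independently of Section 2. It includes Kim's bound and gives a second proof that $\mu(4)\le11$.

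### Sources of ideas

Passing to Hermitian matrices of rank at most two is standard [2, 7]. Sampling polynomials on circles and lines comes from [4]. Lemma 4 is a form of the classical zero-flipping argument, which Kim [9] also uses to reduce to pairs of real polynomials. Lemma 5 is a dimension count in the style of [1]. The role of parity was suggested by Eremenko and Gabrielov's examples of non-surjective real Wronski maps [6].

## 2. Proof of Theorem 1

Any four of the vectors form an invertible Vandermonde matrix, so they span $\mathbb C^4$.

Suppose $x$ and $y$ have the same measurements. Put $Q=xx^*-yy^*$, with rows and columns numbered $0,1,2,3$. Then $Q$ is Hermitian of rank at most two, and
$$q(z)=\phi(z)^*Q\,\phi(z)=\sum_{j,k}Q_{jk}\,\bar z^{\,j}z^k$$
vanishes at the eleven points. We must show that $Q=0$.

**The origin** gives $Q_{00}=0$.

**The seventh roots of unity.** On the unit circle, $z^3q(z)$ agrees with a polynomial of degree at most six, whose coefficients are the sums along the diagonals of $Q$. This polynomial has seven roots, so
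$$Q_{03}=0,\quad Q_{02}+Q_{13}=0,\quad Q_{01}+Q_{12}+Q_{23}=0,\quad Q_{11}+Q_{22}+Q_{33}=0.\tag{1}$$

**The cube roots of 8.** For $w^3=1$ we have $q(2w)=A+Bw+\bar Bw^2$, where, using (1),
$$\begin{aligned}
A&=4Q_{11}+16Q_{22}+64Q_{33}=12\,(Q_{22}+5Q_{33}),\\
B&=2Q_{01}+8Q_{12}+32Q_{23}+4Q_{20}+16Q_{31}=6\,(4Q_{23}-Q_{01}-2Q_{20}).
\end{aligned}$$
This quadratic in $w$ has three roots, so $A=B=0$.

**The rank.** Write $Q_{01}=4a$, $Q_{23}=b$, $Q_{33}=t$ and $c=b-a$. The equations above say that
$$Q=\begin{pmatrix}
0&4a&2\bar c&0\\
4\bar a&4t&-4a-b&-2\bar c\\
2c&-4\bar a-\bar b&-5t&b\\
0&-2c&\bar b&t
\end{pmatrix}.$$
The two middle rows and the two outer columns give the minor
$$\Delta=\det\begin{pmatrix}4\bar a&-2\bar c\\2c&b\end{pmatrix}=4\bar ab+4|c|^2.$$
Since $2\operatorname{Re}(\bar ab)=|a|^2+|b|^2-|c|^2$, we get
$$\operatorname{Re}\Delta=2\left(|a|^2+|b|^2+|c|^2\right).$$

Suppose $(a,b)\ne(0,0)$. Then $\Delta\neq0$, so the two middle rows are independent already in the outer columns. The top row is nonzero and vanishes in those columns. The first three rows are therefore independent, contradicting $\operatorname{rank}Q\le2$.

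Hence $a=b=0$ and $Q=t\operatorname{diag}(0,4,-5,1)$. This has rank three unless $t=0$, so $Q=0$. ∎

**Remark.** The proof shows that $\sum_k|\phi_k^*Q\phi_k|^2$ is positive on the compact set of Hermitian matrices of norm one and rank at most two. Positivity persists when the vectors are perturbed slightly. We thus also recover Vinzant's observation that the injective frames contain a nonempty open subset of $\mathbb C^{4\times11}$.

## 3. Proof of Theorem 2

Put $n=d-1$, and associate to $x\in\mathbb C^d$ the polynomial $f(z)=\sum_{j=0}^n\bar x_jz^j$. The vector $(1,z,\dots,z^n)^T$ measures $|f(z)|$. So we need $4n-1$ points at which $|f|$ determines $f$ up to a unimodular constant.

Let $\mathbb H$ be the open upper half-plane. A *real rational function* is a quotient $R=U/V$ of real polynomials. Its *degree* is $\max(\deg U,\deg V)$ when the quotient is in lowest terms. We say that $R$ is *real at* $z$ if $R(z)\in\mathbb R\cup\{\infty\}$. When $U(z)$ and $V(z)$ are not both zero, this is equivalent to
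$$\operatorname{Im}\big(U(z)\overline{V(z)}\big)=0.\tag{2}$$
For linearly independent $U,V$, condition (2) depends only on their real span, since a change of basis multiplies its left side by the determinant.

**Definition.** A finite set $Z\subset\mathbb H$ is *$n$-good* if every real rational function of degree $m$, with $1\le m\le n$, is non-real at more than $n-m$ points of $Z$.

**Lemma 4.** *Let $Z$ be $n$-good. A complex polynomial of degree at most $n$ is determined, up to a unimodular constant, by its modulus on $Z$ and at any $2n+1$ distinct real points.*

*Proof.* Suppose $|f|=|g|$ at all these points. On the real line, $|f|^2-|g|^2$ is a polynomial of degree at most $2n$, so $|f|=|g|$ on $\mathbb R$. If $f$ and $g$ are linearly dependent, we are done.

Otherwise $R=i(f-g)/(f+g)$ is nonconstant, and wherever $f+g\ne0$,
$$\operatorname{Im}R=\frac{|f|^2-|g|^2}{|f+g|^2}.$$
Thus $R$ is real on the real line, so it is a real rational function. Let $m$ be its degree. Then $1\le m\le n-\deg\gcd(f,g)$, so $f$ and $g$ have at most $n-m$ common zeros. At every other point of $Z$, either $R$ has a pole or the formula gives $\operatorname{Im}R=0$. This contradicts $n$-goodness. ∎

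It remains to find an $n$-good set of $2n-2$ points. Call a tuple in $\mathbb H^N$ *generic* if its entries are distinct and, for each $m\ge1$, every real rational function of degree $m$ is real at no more than $2m-2$ of them.

**Lemma 5.** *Generic tuples are dense in $\mathbb H^N$.*

*Proof.* We use three standard facts about semialgebraic sets [3, §§2.8, 9.3]:

- A family with $p$ real parameters and fibres of dimension at most $r$ has dimension at most $p+r$.
- Projection does not increase dimension.
- A semialgebraic subset of $\mathbb R^M$ of dimension less than $M$ is nowhere dense.

Fix $m$. Every two-dimensional space of real polynomials of degree at most $m$ has a basis of monic polynomials $U,V$ of degrees $j<l\le m$, where $V$ has no $z^j$ term. For each pair $(j,l)$, these bases have $j+l-1\le2m-2$ real parameters.

For each such basis, (2) defines a real algebraic subset of $\mathbb C=\mathbb R^2$. It is a proper subset, because the nonconstant function $U/V$ takes non-real values. So it has dimension at most one.

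Hence the tuples $(z_1,\dots,z_{2m-1})$ whose entries all satisfy (2) for some such basis form a semialgebraic set of dimension at most
$$(2m-2)+(2m-1)<4m-2.$$
This set is nowhere dense in $\mathbb C^{2m-1}$.

Apply this to the finitely many choices of $m$ and of $2m-1$ among the $N$ coordinates. The tuples with a repeated entry are also nowhere dense. So the non-generic tuples lie in a finite union of nowhere dense sets. ∎

On a generic $N$-tuple, a function of degree $m$ is non-real at $N-2m+2$ or more points. This has two consequences.

**(a)** A generic set of $2n-1$ points is $n$-good, because $2(n-m)+1>n-m$ for $m\le n$.

**(b)** A generic set of $2n-2$ points satisfies the condition for $n$-goodness for every $m<n$, because then $2(n-m)>n-m$.

In (b), only the degree $m=n$ is missing. The next lemma supplies it.

**Lemma 6.** *Let $n\ge3$ and $k=\lfloor n/2\rfloor$. If there is a $k$-good set of $n-2$ points, then there is an $n$-good set of $2n-2$ points.*

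*Proof.* Let $W$ be the $k$-good set. Taking square roots in the open first quadrant, put
$$Z_0=\{i,2i,\dots,ni\}\cup\{\sqrt w:w\in W\}.$$

*Claim: no linearly independent real polynomials $U,V$ of degree at most $n$ satisfy (2) on all of $Z_0$.*

Suppose $U,V$ do. On the imaginary axis $\bar z=-z$, so the odd polynomial
$$U(z)V(-z)-U(-z)V(z)$$
vanishes at the $2n+1$ points $0,\pm i,\dots,\pm ni$. Its degree is at most $2n$, so it is zero. Thus $U/V$ is even, and
$$U(z)/V(z)=S(z^2)$$
for a real rational function $S$ of some degree $s\ge1$. The real polynomial $G=\gcd(U,V)$ then satisfies
$$\deg G\le n-2s.\tag{3}$$

In particular $s\le k$, so $S$ is non-real at $k-s+1$ or more points $w\in W$. For each such $w$, condition (2) at $\sqrt w$ forces $U(\sqrt w)=V(\sqrt w)=0$. So $G$ vanishes at $\sqrt w$ and, being real, at its conjugate. Therefore
$$\deg G\ge2(k-s+1)>n-2s.$$
This contradicts (3) and proves the claim.

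The claim says that $\sum_{z\in Z_0}\big(\operatorname{Im}(U(z)\overline{V(z)})\big)^2$ is positive on the compact set of pairs $U,V$ with orthonormal coefficient vectors. It therefore remains true when the points of $Z_0$ are moved slightly. By Lemma 5, it holds for some generic set $Z\subset\mathbb H$ of $2n-2$ points.

Every real rational function of degree $n$ is then non-real at some point of $Z$. The lower degrees are covered by (b). So $Z$ is $n$-good. ∎

*Proof of Theorem 2.* We show by induction that, if $n$ is not a power of two, there is an $n$-good set of $2n-2$ points. Here $n\ge3$. Put $k=\lfloor n/2\rfloor$.

- If $n$ is odd, (a) gives a $k$-good set of $2k-1=n-2$ points.
- If $n$ is even, then $k$ is not a power of two, and induction gives a $k$-good set of $2k-2=n-2$ points.

In both cases Lemma 6 completes the step. Lemma 4 now gives injective measurements with
$$(2n-2)+(2n+1)=4d-5$$
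vectors. ∎
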